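\documentclass[a4paper,11pt]{article}
\usepackage[a4paper]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}

\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Poly}{\mathrm{Poly}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ar}[1]{\xrightarrow{\,#1\,}}
\renewcommand*\labelenumi{(\theenumi)}

\title{Polynomial growth and subgroups of $\Out(F_n)$:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Guerch proved that every subgroup $H$ of $\Out(F_n)$ contains an element whose polynomially growing conjugacy classes grow polynomially under all elements of $H$. We give a short proof, based on the weak attraction theorem for a single outer automorphism, Ramsey's theorem, and an elementary argument on free splittings. It uses no currents, no hyperbolic complexes and no classification of subgroups of $\Out(F_n)$.
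\end{abstract}

\section{Introduction}

Let $n\geq 2$ and let $F_n$ be a free group of rank $n$. An element $g\in F_n$ has \emph{polynomial growth} under $\phi\in\Out(F_n)$ if the length of the conjugacy class $\phi^m([g])$, measured in some basis, is bounded by a polynomial in $m\geq 0$. If it is not, this length grows exponentially \cite{BH92,Lev09}. Let $\Poly(\phi)$ be the set of elements with polynomial growth under $\phi$. For a subgroup $H$ of $\Out(F_n)$, let $\Poly(H)=\bigcap_{\phi\in H}\Poly(\phi)$. We give a new proof of the following theorem.

\begin{theo}[Guerch \cite{Gue23}]\label{intro}
Let $n\geq 2$. Every subgroup $H$ of $\Out(F_n)$ contains an element $\phi$ with $\Poly(\phi)=\Poly(H)$.
\end{theo}

The subgroup $H$ need not be finitely generated. For mapping class groups, the corresponding statement comes from Ivanov's structure theory of subgroups \cite{Iva92}. For $\Out(F_n)$, the case $\Poly(H)=\{1\}$ is due to Clay and Uyanik \cite{CU20}.

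Guerch's proof, like that of Clay and Uyanik, is an induction along a maximal $H$-invariant chain of free factor systems. Its nonsporadic steps use the subgroup decomposition theorem of Handel and Mosher \cite[Theorem~D]{HM20}, the work of Guirardel and Horbez on relative factor graphs \cite{GH22}, and a construction of simultaneously loxodromic elements \cite{CU18}. Its sporadic steps use a space of relative currents and a North-South dynamics theorem on that space, which occupy two earlier papers \cite{Gue21,Gue22}.

We use none of these results. Besides classical facts on train tracks and $\RR$-trees, our one substantial input is the weak attraction theorem of Bestvina, Feighn and Handel \cite{BFH00}, in the form due to Handel and Mosher \cite[Theorems~F and~H]{HM20}. It describes the iteration of a single outer automorphism, and is recalled as Theorem~\ref{WA}. The earlier proof also depends on it, since it is an ingredient of \cite[Theorem~D]{HM20}.

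Here is the plan. Choose $\phi\in H$ such that $P=\Poly(\phi)$ is minimal for inclusion. If $h$ is \emph{transverse} to the laminations of $\phi$, ping-pong gives $\Poly(h\phi^k)\subseteq P$ for all large $k$. By Ramsey's theorem, every infinite sequence $(h_i)$ has a transverse quotient $h_i^{-1}h_j$. These two facts imply that a finite index subgroup of $H$ preserves $P$ (Section~\ref{Stransverse}).

Suppose now that some $\psi\in H$ grows exponentially on an invariant subgroup $A\subseteq P$. We want a product $\psi^l\phi^k$ which contradicts the minimality of $P$. To keep the exponential growth of $\phi$ we take $k$ large in terms of $l$. The danger is that $\phi^k$ then destroys the exponential growth of $\psi^l$ on $A$. But $\phi$ grows polynomially on $A$, so it preserves a free splitting of $A$. If the laminations of $\psi$ cross this splitting, one value of $l$ works for infinitely many $k$ (Section~\ref{Ssplitting}). Choosing $A$ of least rank ensures that they do, after conjugating $\psi$ (Section~\ref{Smain}).

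The closest earlier argument is that of \cite[Part~IV]{HM20}, where ping-pong on lines shrinks the nonattracting subgroup system of one lamination until its stabilizer has finite index. We borrow that strategy. Lemma~\ref{arrows} and Proposition~\ref{pingpong} are variants of the tools used there (see also \cite{Gho16}), and chain conditions like Lemma~\ref{chain} appear in \cite{BFH05} and \cite[Part~I]{HM20}. Two steps are, as far as we know, new. Lemma~\ref{ramsey} applies the classical Ramsey property of difference sets to obtain transversality to all laminations at once. Proposition~\ref{splitting} removes the induction along free factor systems, and with it the distinction between sporadic and nonsporadic extensions.

\section{Preliminaries}

We use freely that $\Poly(\phi^k)=\Poly(\phi)$ for $k\neq0$ \cite[Section~1]{Lev09} and that $\Poly(h\phi h^{-1})=h(\Poly(\phi))$. In particular, $\Poly(H)$ does not change when $H$ is replaced by a finite index subgroup.

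\subsection{Lines and segments}\label{Slines}

Let $\Gamma$ be a locally finite simplicial tree, with all valences at least $3$, on which $F_n$ acts freely and cocompactly. Translation length in $\Gamma$ is comparable to the length of conjugacy classes. A \emph{line} is an unordered pair of distinct points of $\partial F_n$, identified with the geodesic joining them in $\Gamma$. A \emph{segment} is a finite unoriented geodesic edge path with at least one edge. Every segment lies on the axis of an element of $F_n$, and is the intersection of the lines containing it.

The lines containing a given segment form a compact open subset of the space of lines, and these subsets are a basis of its topology. The group $\Aut(F_n)$ acts on this space by homeomorphisms. For $\phi\in\Out(F_n)$, the line $\phi(\ell)$ is defined up to translation.

A \emph{copy} of a segment $\sigma$ is a translate of $\sigma$. We write $\sigma\prec X$ if the line or segment $X$ contains a copy of $\sigma$. The \emph{closure} $\overline{\ell}$ of a line $\ell$ is the closure of its $F_n$-orbit. It consists of the lines all of whose segments have a copy in $\ell$.

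For $\Phi\in\Aut(F_n)$ and a segment $\sigma$, set
\[
\Phi[\sigma]=\bigcap_{\ell\supseteq\sigma}\Phi(\ell).
\]
This is a segment, a vertex or the empty set. It is a version of the operator $\#\#$ of \cite{HM20}. If $\Phi$ represents $\phi$, we write $\sigma\ar{\phi}a\tau$ when $\Phi[\sigma]$ contains $a$ pairwise edge-disjoint copies of $\tau$, and we omit $a$ when $a=1$. This relation does not depend on $\Phi$, and it still holds if $\sigma$ is enlarged or translated.

\begin{lem}\label{arrows}
Let $\phi,\psi\in\Out(F_n)$.
\begin{enumerate}
\item If $\sigma\ar{\phi}a\tau$ and $\tau\ar{\psi}b\rho$, then $\sigma\ar{\psi\phi}ab\rho$.
\item For a line $\ell$, we have $\tau\prec\phi(\ell)$ if and only if $\sigma\ar{\phi}\tau$ for some segment $\sigma\subseteq\ell$.
\item If $\sigma\ar{\phi}2\sigma$, then no element whose axis contains a copy of $\sigma$ lies in $\Poly(\phi)$. In particular, $\Poly(\phi)\neq F_n$.
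\end{enumerate}
\end{lem}

\begin{proof}
We first check that if $\sigma_1,\sigma_2$ are edge-disjoint segments of a line $\{\xi,\eta\}$, then $\Phi[\sigma_1]$ and $\Phi[\sigma_2]$ are edge-disjoint, for every $\Phi\in\Aut(F_n)$. Take a ray leaving the line at a vertex between $\sigma_1$ and $\sigma_2$, and call its endpoint $\zeta$. Up to exchanging $\xi$ and $\eta$, the line $\{\xi,\zeta\}$ contains $\sigma_1$ and the line $\{\zeta,\eta\}$ contains $\sigma_2$. A common edge of $\Phi[\sigma_1]$ and $\Phi[\sigma_2]$ would lie on all three sides of the ideal triangle with vertices $\Phi(\xi),\Phi(\eta),\Phi(\zeta)$. This is impossible in a tree.

Assertion (1) follows, because $\tau\subseteq\Phi[\sigma]$ implies $\Psi[\tau]\subseteq(\Psi\Phi)[\sigma]$. Assertion (2) is the continuity of $\Phi$ at $\ell$.

For (3), let the axis of $g$ contain $\sigma$, and choose $r\geq1$ with $\sigma$ and $g^r\sigma$ edge-disjoint. By (1), the segment $\Phi^m[\sigma]$ has at least $2^m$ edges. It lies on the axis of $\Phi^m(g)$ and shares no edge with its translate by $\Phi^m(g)^r$. So $\Phi^m(g)$ has translation length at least $2^m/r$.
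\end{proof}

\subsection{Elliptic sets and malnormal subgroup systems}

Consider a family, possibly empty, of isometric actions of $F_n$ on $\RR$-trees with trivial arc stabilizers. The set $P$ of elements which fix a point in every tree of the family is called an \emph{elliptic set}. Intersections of elliptic sets, and their images under automorphisms, are elliptic sets.

In such a tree, a nontrivial element fixes at most one point, and the product of two nontrivial elements with distinct fixed points fixes none. Hence the maximal nontrivial subgroups contained in $P$ are the nontrivial stabilizers of tuples of points, with one point in each tree. We call them the \emph{components} of $P$. They are malnormal, they cover $P-\{1\}$, and distinct components intersect trivially.

We use the index inequality of Gaboriau and Levitt \cite[Theorem~III.2]{GL95} in the following form. Let a free group of finite rank $r$ act minimally, with trivial arc stabilizers, on an $\RR$-tree which is not a point. Then the ranks $r_i$ of the nontrivial point stabilizers, one for each orbit, satisfy $\sum_i(2r_i-1)\leq 2r-2$.

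\begin{lem}\label{chain}
An elliptic set $P$ has finitely many conjugacy classes of components, all of finite rank. Set $c(P)=\sum_{[A]}(2\rk A-1)$, the sum being over these classes. If $Q\subsetneq P$ is an elliptic set, then $c(Q)<c(P)$.

In particular, a strictly decreasing sequence of elliptic sets has at most $2n$ terms, and every intersection of elliptic sets equals a finite subintersection.
\end{lem}

\begin{proof}
Suppose that $P$ satisfies the first assertion, as $F_n$ does. Let $P'$ be obtained by adding one tree $T$ to a family defining $P$, and let $A$ be a component of $P$. If $A$ fixes a point of $T$, it is a component of $P'$. Otherwise, the components of $P'$ inside $A$ are the nontrivial point stabilizers for the action of $A$ on its minimal subtree in $T$. By the index inequality, they contribute at most $2\rk A-2$ to $c(P')$.

So $P'$ satisfies the first assertion, and $c(P')<c(P)$ unless $P'=P$. Since $c\geq0$, every elliptic set strictly contained in $P$ is reached from $P$ by finitely many such strict steps. The lemma follows, as $c(F_n)=2n-1$.
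\end{proof}

For a nontrivial finitely generated subgroup $A$, let $\Gamma_A$ be its minimal subtree in $\Gamma$. A line or segment is \emph{carried} by $A$ if it lies in $\Gamma_A$. It is \emph{carried} by an elliptic set $P$ if it is carried by a component of $P$. A line is carried by $A$ exactly when its endpoints lie in $\partial A$, so for lines this notion is independent of $\Gamma$ and equivariant under automorphisms. A segment carried by $A$ lies on the axis of an element of $A$. The axis of $g\neq1$ is carried by $P$ if and only if $g\in P$.

\begin{lem}\label{carry}
\begin{enumerate}
\item A line carried by every member of a family of elliptic sets is carried by their intersection.
\item For every elliptic set $P$ there is $D$ such that every line or segment not carried by $P$ contains a segment with at most $D$ edges which is not carried by $P$.
\end{enumerate}
\end{lem}

\begin{proof}
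Let $A,B$ be nontrivial finitely generated subgroups. The action on $\Gamma$ is free, so two vertices in the same $A$-orbit and the same $B$-orbit are in the same $(A\cap B)$-orbit. The number of $(A\cap B)$-orbits of vertices of $\Gamma_A\cap\Gamma_B$ is therefore at most the product of the numbers of vertices of the finite graphs $A\backslash\Gamma_A$ and $B\backslash\Gamma_B$.

Thus a line carried by $A$ and $B$ is carried by $A\cap B$. This proves (1) for two elliptic sets, and Lemma~\ref{chain} gives the general case.

The same count gives $D\geq2$ such that the minimal subtrees of distinct components of $P$ share fewer than $D-1$ edges. Suppose that all subsegments with at most $D$ edges of some line or segment are carried by $P$. Consecutive subsegments with $D$ edges overlap in $D-1$ edges, so they are carried by the same component. That component carries the whole line or segment, which proves (2).
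\end{proof}

\subsection{Laminations associated with an outer automorphism of $F_n$}

A line $\ell$ is \emph{attracted} to a line $\lambda$ by $\phi$ if, for each segment $\sigma\subseteq\lambda$, we have $\sigma\prec\phi^m(\ell)$ for all large $m$.

We call $\lambda$ an \emph{attracting line} of $\phi$ if the following two conditions hold. First, every segment of $\lambda$ has infinitely many copies in each end of $\lambda$. Second, there are a representative $\Phi$ fixing $\lambda$ and a segment $\beta\subseteq\lambda$ such that each segment of $\lambda$ lies in $\Phi^m[\beta]$ for all large $m$. These conditions say that $\lambda$ is birecurrent and is an attracting fixed point of $\Phi$ in the space of lines, so they do not depend on $\Gamma$.

We call $\beta$ a \emph{seed} of $\lambda$. Any larger segment of $\lambda$ is also a seed. For each segment $\sigma\subseteq\lambda$, we have
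\begin{equation}\label{seed}
\beta\ar{\phi^m}2\sigma\quad\text{for all large }m.
\end{equation}

\begin{theo}[Weak attraction \cite{BFH00,HM20}]\label{WA}
Every element of $\Out(F_n)$ has a positive power $\phi$ with a finite set of triples $(\lambda^+,\lambda^-,N)$, where $\lambda^{\pm}$ is an attracting line of $\phi^{\pm1}$ and $N$ is an elliptic set, such that the following hold.
\begin{enumerate}
\item A free factor carries a translate of $\lambda^+$ if and only if it carries a translate of $\lambda^-$.
\item An element $g\neq1$ lies outside $N$ if and only if its axis is attracted to $\lambda^+$ by $\phi$, and also if and only if its axis is attracted to $\lambda^-$ by $\phi^{-1}$.
\item Every line not carried by $N$ is attracted to $\lambda^+$ by $\phi$ or to $\lambda^-$ by $\phi^{-1}$.
\item The set $\Poly(\phi)$ is the intersection of the sets $N$ over all triples.
\end{enumerate}
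\end{theo}

To match this with the sources, take a power such that $\phi$ and $\phi^{-1}$ are rotationless \cite{FH11}. There is one triple for each dual pair of attracting laminations \cite[Section~3.2]{BFH00}. The lines $\lambda^\pm$ are generic leaves, and (1) is the definition of duality. The set $N$ consists of $1$ and the elements carried by the nonattracting subgroup system. By \cite[Theorem~F]{HM20}, this is a vertex group system, which means that $N$ is the elliptic set of one tree, and (2) holds. Assertion (3) is \cite[Theorem~H(1)]{HM20}.

The two remaining points are standard; we recall the reasons. Let $f$ be a completely split relative train track map for $\phi$ \cite{FH11}, and let $E$ be an edge of an exponential stratum. After passing to a power, $f_\#(E)$ crosses $E$ with the same orientation, between two other edges of that stratum. For suitable lifts, the paths $\tau_m=\tilde f^m_\#(\tilde E)$ then increase to a generic leaf \cite[Section~3.1]{BFH00}, and $\tau_{m+1}$ extends $\tau_m$ at both ends by lengths tending to infinity. By bounded cancellation \cite{Coo87}, for large $m$ the map $\tilde f^2_\#$ sends every line through $\tau_m$ to a line through $\tau_{m+1}$. So this leaf is an attracting line of $\phi^2$.

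As for (4), an element whose axis is attracted to $\lambda^+$ lies outside $\Poly(\phi)$, by \eqref{seed} and Lemma~\ref{arrows}(3). Conversely, every circuit has a completely split iterate \cite[Lemma~4.25]{FH11}. If an edge of an exponential stratum occurs as a term of this or a later iterate, the circuit is attracted to the corresponding leaf. If not, induction on height bounds its growth by a polynomial.

\medskip

We call an element $\phi$ as in Theorem~\ref{WA} \emph{adapted}. Inverses and conjugates of adapted elements are adapted, the triples of $\phi^{-1}$ being the $(\lambda^-,\lambda^+,N)$. By (2), each set $N$ is $\phi$-invariant. By (4), the set $\Poly(\theta)$ is an elliptic set for every $\theta\in\Out(F_n)$.

\begin{lem}\label{triple}
Let $(\lambda^+,\lambda^-,N)$ be a triple of an adapted element $\phi$, and let $\beta^\pm$ be seeds of $\lambda^\pm$.
\begin{enumerate}
\item The segment $\beta^+$ is not carried by $N$, and $\beta^-\not\prec\lambda^+$.
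\item Let $\sigma^\pm\subseteq\lambda^\pm$ be segments. For all large $k$, every line $\ell$ not carried by $N$ satisfies $\sigma^-\prec\ell$ or $\sigma^+\prec\phi^k(\ell)$.
\item If $\ell\in\overline{\lambda^+}$ is not carried by $N$, then $\overline{\ell}=\overline{\lambda^+}$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) An axis containing $\beta^+$ is attracted to $\lambda^+$, so it is not the axis of an element of $N$. Next, suppose that $\lambda^+$ contains a copy $\beta$ of $\beta^-$. For a suitable representative $\Phi$ and all large $m$, we have $\beta\subseteq\Phi^m[\beta^+]$, and hence $\Phi^{-m}[\beta]\subseteq\beta^+$. But $\Phi^{-m}[\beta]$ becomes arbitrarily long, because $\beta^-$ is a seed. This is a contradiction.

(2) This is a version of \cite[Theorem~H(2)]{HM20}, which we deduce by compactness. By Lemma~\ref{carry}(2), there is a compact set of lines not carried by $N$ which contains a translate of every such line. By Theorem~\ref{WA}(3), Lemma~\ref{arrows} and \eqref{seed}, each line in this set contains a segment $\tau$ such that either $\tau\ar{\phi^m}\sigma^+$ for all large $m$, or $\tau\ar{\phi^{-m}}\sigma^-$ for all large $m$. By compactness, finitely many segments $\tau$ suffice.

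So there is $M$ such that every line $\ell'$ not carried by $N$ satisfies $\sigma^+\prec\phi^m(\ell')$ for all $m\geq M$, or $\sigma^-\prec\phi^{-M}(\ell')$. Taking $\ell'=\phi^M(\ell)$ gives (2) for $k\geq2M$.

(3) The line $\phi^{-k}(\ell)$ lies in $\overline{\lambda^+}$, so it contains no copy of $\beta^-$. It is not carried by $N$. Applying (2) to it with $\sigma^-=\beta^-$ and $k$ large shows that $\ell$ contains a copy of any given segment of $\lambda^+$.
\end{proof}

\section{Transverse elements and ping-pong}\label{Stransverse}

In this section, $\phi\in\Out(F_n)$ is adapted.

\begin{defi}
An element $h\in\Out(F_n)$ is \emph{transverse} to $\phi$ if, for every triple $(\lambda^+,\lambda^-,N)$ of $\phi$,
\begin{itemize}
\item[(a)] the line $h(\lambda^+)$ is not carried by $N$;
\item[(b)] the line $h^{-1}(\lambda^-)$ is not carried by $N$;
\item[(c)] $h(\overline{\lambda^+})\neq\overline{\lambda^-}$.
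\end{itemize}
\end{defi}

Note that $h^{-1}$ is then transverse to $\phi^{-1}$.

\begin{prop}\label{pingpong}
If $h$ is transverse to $\phi$, then $\Poly(h\phi^k)\subseteq\Poly(\phi)$ for all large $k$.
\end{prop}

\begin{proof}
Fix a triple $(\lambda^+,\lambda^-,N)$ and a seed $\beta^+$ of $\lambda^+$. By Theorem~\ref{WA}(4), it suffices to show that $\Poly(h\phi^k)\subseteq N$ for all large $k$.

Some segment of $\lambda^-$ has no copy in $h(\lambda^+)$. Otherwise $h^{-1}(\lambda^-)$ would lie in $\overline{\lambda^+}$, and (b) and Lemma~\ref{triple}(3) would contradict (c). So by (a) and Lemma~\ref{triple}(2), we have $\beta^+\prec\phi^mh(\lambda^+)$ for some $m$. By Lemma~\ref{arrows}(2) and \eqref{seed}, there is a segment $\sigma^+\subseteq\lambda^+$ such that, for all large $k$,
\[
\sigma^+\ar{\phi^mh}\beta^+\ar{\phi^{k-m}}2\sigma^+,
\qquad\text{and hence}\qquad \sigma^+\ar{\phi^kh}2\sigma^+.
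\]
Symmetrically, there is a segment $\sigma^-\subseteq\lambda^-$ with $\sigma^-\ar{\phi^{-k}h^{-1}}2\sigma^-$ for all large $k$.

Take $k$ large enough for these relations and for Lemma~\ref{triple}(2). Let $g\notin N$, with axis $\ell$. Then $\sigma^-\prec\ell$ or $\sigma^+\prec\phi^k(\ell)$, and we apply Lemma~\ref{arrows}(3). In the first case, $g$ is not in $\Poly(\phi^{-k}h^{-1})=\Poly(h\phi^k)$. In the second case, the class $\phi^k([g])$ is not contained in $\Poly(\phi^kh)=\phi^k(\Poly(h\phi^k))$. In both cases $g\notin\Poly(h\phi^k)$.
\end{proof}

\begin{lem}\label{ramsey}
For every infinite sequence $(h_i)$ in $\Out(F_n)$, there are $i<j$ such that $h_i^{-1}h_j$ is transverse to $\phi$.
\end{lem}

\begin{proof}
Suppose not. Color each pair $i<j$ by a triple of $\phi$ and one of the conditions (a), (b), (c) which fails for that triple and $h_i^{-1}h_j$. There are finitely many colors. By Ramsey's theorem, after passing to a subsequence, all pairs have the same color. Let $(\lambda^+,\lambda^-,N)$ be its triple.

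Suppose that (a) fails. Then $h_j(\lambda^+)$ is carried by $h_i(N)$ for all $i<j$. It is not carried by $h_j(N)$, by Lemma~\ref{triple}(1). By Lemma~\ref{carry}(1), the elliptic sets $h_1(N)\cap\dots\cap h_j(N)$, for $1\leq j\leq 2n+1$, are strictly decreasing. This contradicts Lemma~\ref{chain}.

If (b) fails, then $h_i(\lambda^-)$ is carried by $h_j(N)$ for all $i<j$. The same argument applies to $\lambda^-$, with $h_1,\dots,h_{2n+1}$ taken in reverse order.

If (c) fails, then
\[
h_2(\overline{\lambda^+})=h_1(\overline{\lambda^-})=h_3(\overline{\lambda^+})=h_2(\overline{\lambda^-}).
\]
So $\overline{\lambda^+}=\overline{\lambda^-}$, which contradicts Lemma~\ref{triple}(1).
\end{proof}

\begin{coro}\label{invariant}
Let $H$ be a subgroup containing $\phi$. If $\Poly(\phi)$ is minimal among the sets $\Poly(\theta)$ with $\theta\in H$, then its stabilizer in $H$ has finite index.
\end{coro}

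\begin{proof}
Otherwise, apply Lemma~\ref{ramsey} to elements of $H$ in distinct left cosets of the stabilizer. We get $h\in H$ which is transverse to $\phi$ and does not preserve $\Poly(\phi)$. By Proposition~\ref{pingpong} and minimality, $\Poly(h\phi^k)=\Poly(\phi)$ for large $k$. This set is then preserved by both $h\phi^k$ and $\phi$, hence by $h$, a contradiction.
\end{proof}

\section{Free splittings and exponential growth}\label{Ssplitting}

A \emph{free splitting} of $F_n$ is a simplicial tree $S$, not a point, with a minimal action of $F_n$ whose edge stabilizers are trivial. Its vertex stabilizers are proper free factors. An element $\alpha\in\Out(F_n)$ \emph{preserves} $S$ if each representative $\Theta$ of $\alpha$ acts on $S$ by an automorphism satisfying $\Theta(gx)=\Theta(g)\Theta(x)$.

If $\Poly(\alpha)=F_n$, then $\alpha$ preserves a free splitting. Indeed, a relative train track map for $\alpha$ \cite{BH92} has no exponential stratum, so the transition matrix of its top stratum is a permutation matrix. Collapsing all other edges in the universal cover gives the splitting.

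\begin{prop}\label{splitting}
Let $\alpha\in\Out(F_n)$ preserve a free splitting $S$. Let $\psi$ be an adapted element with a triple $(\lambda^+,\lambda^-,N)$ such that no vertex stabilizer of $S$ carries $\lambda^+$. Then, for every large enough $l$, there are infinitely many $k\geq1$ with $\Poly(\psi^l\alpha^k)\neq F_n$.
\end{prop}

\begin{proof}
The statement does not involve $\Gamma$, so we choose $\Gamma$ to fit $S$. Erase the vertices of valence $2$ of $S$. Then blow up each vertex with nontrivial stabilizer, equivariantly, to a Cayley tree of that stabilizer. The result is a tree $\Gamma$ as in Section~\ref{Slines}. Call an edge of $\Gamma$ \emph{special} if it comes from $S$. Call a segment \emph{special} if its first and last edges are special.

Let $\Theta$ represent a power of $\alpha$. It permutes the special edges, and sends the partition of $\partial F_n$ defined by a special edge $e$ to the one defined by $\Theta e$. So a line $\ell$ crosses $e$ if and only if $\Theta(\ell)$ crosses $\Theta e$. For a special segment $\sigma$ with extreme edges $e,e'$, let $\Theta\sigma$ be the special segment with extreme edges $\Theta e,\Theta e'$. Then $\Theta$ maps the lines through $\sigma$ bijectively onto the lines through $\Theta\sigma$, and so
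\[
\Theta[\sigma]=\Theta\sigma.
\]
This action on special segments preserves inclusion and the number of special edges.

By hypothesis and Theorem~\ref{WA}(1), both $\lambda^+$ and $\lambda^-$ cross a special edge. By birecurrence, they cross infinitely many in each end. So we may choose special seeds $\beta^\pm$. The element $\alpha$ permutes the $F_n$-orbits of special segments. Replacing $\alpha$ by a positive power, we may assume that the $F_n$-orbit of $\beta^-$ is either fixed or not periodic.

Call a segment $\tau$ \emph{persistent} if there is a segment $\sigma\subseteq\lambda^+$ such that $\sigma\ar{\alpha^k}\tau$ for infinitely many $k\geq1$.

\medskip
\noindent\textbf{Claim 1.} The segment $\beta^-$ is not persistent.
\medskip

Suppose that $\sigma\subseteq\lambda^+$ satisfies $\sigma\ar{\alpha^k}\beta^-$ for infinitely many $k$. Enlarge $\sigma$ to a special segment of $\lambda^+$, and let $\Theta$ represent $\alpha$. Then $\Theta^{-k}\beta^-\prec\sigma$ for these $k$. Since $\sigma$ has finitely many subsegments, the $F_n$-orbit of $\beta^-$ is periodic, hence fixed. Thus $\beta^-\prec\lambda^+$, which contradicts Lemma~\ref{triple}(1).

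\medskip
\noindent\textbf{Claim 2.} There is a line, not carried by $N$, all of whose segments are persistent.
\medskip

The elliptic set $Q=\bigcap_{j\in\ZZ}\alpha^j(N)$ is $\alpha$-invariant. By Lemma~\ref{triple}(1), no line through $\beta^+$ is carried by $Q$. So if $\Theta_k$ represents $\alpha^k$, the segment $\Theta_k\beta^+$ is not carried by $Q$. By Lemma~\ref{carry}(2), it contains a segment $\delta$ of bounded length which is not carried by $Q$.

There are finitely many $F_n$-orbits of segments of bounded length. Passing to a subsequence of exponents $k\geq1$ and choosing the representatives $\Theta_k$ suitably, we may assume that $\delta$ does not depend on $k$. By compactness, we may also assume that the lines $\Theta_k(\lambda^+)$ converge to a line $\ell\supseteq\delta$.

Let $\tau$ be a segment of $\ell$, contained in the $R$-neighborhood of $\delta$ for some integer $R$. Let $\sigma\subseteq\lambda^+$ be the special segment obtained by extending $\beta^+$ across $R$ more special edges on each side. Then $\Theta_k\sigma$ is a segment of $\Theta_k(\lambda^+)$ which extends at least $R$ edges beyond $\delta$ on each side. For large $k$ in the subsequence, $\tau$ lies in $\Theta_k(\lambda^+)$, and hence in $\Theta_k\sigma=\Theta_k[\sigma]$. So every segment of $\ell$ is persistent.

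The line $\ell$ is not carried by $Q$, since it contains $\delta$. By Lemma~\ref{carry}(1), some line $\alpha^j(\ell)$ with $j\in\ZZ$ is not carried by $N$. Its segments are persistent too, by Lemma~\ref{arrows}(1) and (2). This proves Claim~2.

\medskip

Let $\ell'$ be a line given by Claim~2. By Claim~1, it contains no copy of $\beta^-$. So Lemma~\ref{triple}(2) gives $m$ with $\beta^+\prec\psi^m(\ell')$, and Lemma~\ref{arrows}(2) gives a segment $\tau\subseteq\ell'$ with $\tau\ar{\psi^m}\beta^+$. Since $\tau$ is persistent, there is a segment $\sigma\subseteq\lambda^+$ such that
\[
\sigma\ar{\alpha^k}\tau\ar{\psi^m}\beta^+\ar{\psi^{l-m}}2\sigma.
\]
The first arrow holds for infinitely many $k\geq1$. The last holds for all large $l$, independently of $k$, by \eqref{seed}. For these $k$ and $l$ we have $\sigma\ar{\psi^l\alpha^k}2\sigma$, and Lemma~\ref{arrows}(3) concludes the proof.
\end{proof}

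\section{Proof of the main result}\label{Smain}

Let $A$ be a nontrivial finitely generated malnormal subgroup of $F_n$, and let $\theta\in\Out(F_n)$ fix its conjugacy class. The representatives of $\theta$ which preserve $A$ define an element $\theta|_A\in\Out(A)$, and $\theta\mapsto\theta|_A$ is a homomorphism. Elements of $A$ have the same translation lengths in $\Gamma_A$ and in $\Gamma$, so
\[
\Poly(\theta|_A)=\Poly(\theta)\cap A.
\]

\begin{proof}[Proof of Theorem~\ref{intro}]
By Lemma~\ref{chain}, we may choose $\phi\in H$ such that $P=\Poly(\phi)$ is minimal. After passing to a power, $\phi$ is adapted. Suppose for a contradiction that $P\neq\Poly(H)$.

Consider the finitely generated malnormal subgroups of $F_n$ which are contained in $P$, are not contained in $\Poly(H)$, and whose conjugacy class has a finite $H$-orbit. By Corollary~\ref{invariant} and Lemma~\ref{chain}, some component of $P$ is such a subgroup. Choose one, $A$, of least rank.

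Let $H_0$ be the stabilizer of $[A]$ in $H$, and choose $p\geq1$ with $\phi^p\in H_0$. Since $H_0$ has finite index, some $\psi\in H_0$ satisfies $\Poly(\psi|_A)\neq A$. In particular $\rk A\geq2$, and the previous sections apply to the free group $A$. After passing to a power, $\psi|_A$ is adapted. It has at least one triple $(\lambda^+,\lambda^-,N)$, by Theorem~\ref{WA}(4).

The element $\alpha=\phi^p|_A$ satisfies $\Poly(\alpha)=A$, so it preserves a free splitting $S$ of $A$. Let $V\subsetneq A$ be the elliptic set defined by $S$.

\medskip
\noindent\textbf{Claim.} There is $h\in H_0$ such that $h|_A(\lambda^+)$ is not carried by $V$.
\medskip

Otherwise, by Lemma~\ref{carry}(1), the line $\lambda^+$ is carried by a component $B$ of the $H_0$-invariant elliptic set $W=\bigcap_{h\in H_0}h|_A(V)$ of $A$. The subgroup $B$ is malnormal in $A$, hence in $F_n$. By Lemma~\ref{chain}, its conjugacy class has a finite orbit under $H_0$, hence under $H$. The same lemma gives $c(W)<c(A)$, so $\rk B<\rk A$. Finally, $B$ contains an element whose axis contains a seed of $\lambda^+$. This element is not in $N$, hence not in $\Poly(\psi)$. So $B\not\subseteq\Poly(H)$, which contradicts the choice of $A$ and proves the claim.

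\medskip

Replacing $\psi$ by $h\psi h^{-1}$, we may assume that $\lambda^+$ is not carried by $V$. Apply Proposition~\ref{splitting} to $\alpha$ and $\psi|_A$. It gives $l_0\geq1$ such that, for every $l\geq l_0$,
\[
A\not\subseteq\Poly(\psi^l\phi^{pk})\quad\text{for infinitely many }k\geq1.
\]
Lemma~\ref{ramsey}, applied to the sequence $h_i=\psi^{il_0}$, gives $l\geq l_0$ such that $\psi^l$ is transverse to $\phi$. For this $l$, Proposition~\ref{pingpong} gives
\[
\Poly(\psi^l\phi^{pk})\subseteq P\quad\text{for all large }k.
\]
Choose $k$ satisfying both conditions. Since $A\subseteq P$, the element $\psi^l\phi^{pk}$ of $H$ satisfies $\Poly(\psi^l\phi^{pk})\subsetneq P$. This contradicts the minimality of $P$.
\end{proof}

\end{document}
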